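\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Forg}{\operatorname{Forg}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
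\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Categories without Galois-modular extensions]
{Braided fusion categories without Galois-modular extensions
from group actions on Tambara--Yamagami categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A.~Schopieray conjectured that every premodular category embeds into a
modular category in which its centralizer is integral. We disprove this
conjecture. The counterexample is a unitary category, obtained as an
equivariantization of the product of an Ising category and a pointed
category. It also shows that the published proof of the conjecture for
pseudounitary categories requires an additional hypothesis, and we determine
that hypothesis exactly. Finally, the conjecture fails only by a factor of
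$\sqrt2$: every braided fusion category embeds into a non-degenerate one
so that the simple objects of its centralizer have Frobenius--Perron
dimensions in $\ZZ\cup\sqrt2\,\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conventions}
The ground field is $\CC$. Subcategories are full, and groups act on braided
categories by braided autoequivalences. The set of isomorphism classes of
simple objects of $\X$ is denoted $\Irr(\X)$. An invertible object of order
$2$ in a braided category is a \emph{boson} if its self-braiding is $1$ and a
\emph{fermion} if it is $-1$. For general background we refer to \cite{EGNO}.

\subsection{Main result}
M.~M\"uger \cite{Mu} conjectured that a unitary premodular category $\B$
embeds into a modular category in which its centralizer is as small as
possible, i.e., equals the symmetric center $\B'$. This is true when $\B'$ is
the category of super vector spaces \cite{JR}, but it is false in general,
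see \cite{GV, JOY}. A.~Schopieray proposed to replace minimality of the
centralizer by integrality. He calls an embedding of $\B$ into a modular
category a \emph{Galois-modular extension} if the centralizer of $\B$ is
integral. By \cite[Theorem 4.1.6]{PSYZ} these are the embeddings whose image
is stable under the Galois action on simple objects. His conjecture states
that every premodular category has a Galois-modular extension, see
\cite[Section 1]{Sc}. A proof for pseudounitary categories was published by
T.~Johnson-Freyd \cite{JF}, and a theory of Galois actions on such categories
was built on it in \cite{Sc}.

In this article we show that the conjecture is false
(Theorem~\ref{main}). Our counterexample is weakly integral and unitary. It
therefore contradicts the result of \cite{JF}, in the form recorded in
\cite[Section 2]{Sc}: that every pseudounitary braided fusion category has a
Galois-modular extension. We use nothing from \cite{JF}, and we do not attempt
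to locate the discrepancy in its argument. Instead we determine which
pseudounitary categories do have a Galois-modular extension
(Theorem~\ref{criterion}). They include all those with Tannakian symmetric
center, so the conflict is confined to the non-Tannakian case. We also prove
a substitute for the conjecture that holds for all braided fusion categories,
in which the centralizer may have objects of dimension in $\sqrt2\,\ZZ$
(Proposition~\ref{existence}).

The strategy is the one by which D.~Nikshych \cite{Ni} found non
group-theoretical semisimple Hopf algebras. He showed that an
equivariantization $\D^G$ is group-theoretical precisely when a certain finite
set attached to $\D$, that of its pointed module categories, has a
$G$-invariant element. He then wrote down an action on a Tambara--Yamagami
category for which there is no such element. In our problem the relevant set
consists of the Galois conjugates of the unit object of $\D$, of which there
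are at most two for each Galois automorphism. Invariance has to be replaced by
the existence of an equivariant structure. We construct an action on the
product of a Tambara--Yamagami category and a pointed category for which
neither of the two objects is equivariant. The obstruction is a sign in the
Tambara--Yamagami associativity constraint, and it is made visible by a relation
among seven reflections indexed by the Fano plane. The finite group $G$ is
obtained as a quotient of a surface group; we do not compute its order.

\subsection{Organization of the paper}
Section~\ref{prelim} collects the facts we need on centralizers, Galois
conjugates of the unit object, group actions, and Ising categories. In
Section~\ref{sect criterion} we construct extensions with weakly integral
centralizer and prove the criterion for the existence of a Galois-modular
extension. The counterexample is built in Section~\ref{sect construction}; it
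uses only the easy implications of the criterion. In
Section~\ref{sect consequences} we draw consequences for the Galois action and
give a second proof of non-existence that involves no Galois theory.

\section{Preliminaries}\label{prelim}

\subsection{Centralizers and extensions}\label{centralizers}
Let $\K$ be a fusion subcategory of a braided fusion category $\X$. We write
$C_\X(\K)$ for its centralizer and $\X'=C_\X(\X)$. The category $\X$ is
\emph{non-degenerate} if $\X'$ is trivial, and \emph{slightly degenerate} if
$\X'$ is generated by a fermion, which we always denote by $f$. For
non-degenerate $\X$ one has $C_\X(C_\X(\K))=\K$ and
\begin{equation}\label{dims}
\begin{aligned}
\dim(\K)\dim(C_\X(\K))&=\dim(\X),\\
\FPdim(\K)\FPdim(C_\X(\K))&=\FPdim(\X),
\end{aligned}
\end{equation}
see \cite[Theorems 3.10 and 3.14]{DGNO}.

A fusion category is \emph{integral} if all its objects have integer
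Frobenius--Perron dimensions, \emph{weakly integral} if its own
Frobenius--Perron dimension is an integer, and \emph{pseudounitary} if
$\dim=\FPdim$. Weakly integral categories are pseudounitary. A pseudounitary
category has a unique spherical structure for which the dimension $d_X$ equals
$\FPdim(X)$ \cite[Propositions 8.23 and 8.24]{ENO1}, and we always use this one.

A \emph{non-degenerate extension} of $\B$ is a non-degenerate braided fusion
category $\M$ containing $\B$. It is \emph{minimal} if $C_\M(\B)=\B'$. Every
slightly degenerate category has a minimal non-degenerate extension \cite{JR}.
If $\B$ is pseudounitary and $C_\M(\B)$ is weakly integral, then $\M$ is
pseudounitary by \eqref{dims}, hence modular. So for pseudounitary $\B$ a
Galois-modular extension amounts to a non-degenerate extension with integral
centralizer.

A boson $b\in\X$ gives an \'etale algebra $R=\be\oplus b$. Let $\X_0$ be the
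centralizer of $b$. The left $R$-modules in $\X_0$ form a braided fusion
category $\X/b$, and $Y\mapsto R\ot Y$ is a surjective braided tensor functor
$\X_0\to\X/b$. If $\X$ is non-degenerate, then so is $\X/b$, and
$\FPdim(\X/b)=\FPdim(\X)/4$, see \cite[Section 3]{DMNO}.

\subsection{Galois conjugates of the unit object}
Let $\X$ be premodular and let $s_{X,Y}$ be the trace of the double braiding.
For simple $Y$ the map $\varphi_Y(X)=s_{X,Y}/d_Y$ is a character of the
Grothendieck ring. For a fusion subcategory $\K$ and a simple $Z\in\X$,
\begin{equation}\label{orth}
\sum_{X\in\Irr(\K)}d_X\,s_{X,Z}=
\begin{cases} d_Z\dim(\K)&\text{if } Z\in C_\X(\K),\\ 0&\text{otherwise,}\end{cases}
\end{equation}
see \cite[Lemma 2.13]{Mu}. Fix
$\sigma\in\operatorname{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$.

\begin{definition}
A \emph{$\sigma$-unit} of $\X$ is a self-dual simple object $Y$ such that $d_Y$
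is an algebraic unit and $\varphi_Y(X)=\sigma(d_X)$ for all $X\in\X$.
\end{definition}

Part (i) of the next lemma is the case of the unit object in the Galois action
of \cite{CG}. Part (iv) is also observed in \cite{Sc}.

\begin{lemma}\label{units}
Let $\X$ be premodular and let $\K\subseteq\X$ be a fusion subcategory.
\begin{enumerate}
\item[(i)] If $\X$ is modular, it has exactly one $\sigma$-unit.
\item[(ii)] If $x$ is a $\sigma$-unit of $\X$ and $d_X\in\ZZ$ for all $X\in\K$,
then $x\in C_\X(\K)$.
\item[(iii)] If $x$ is a $\sigma$-unit of $\X$ and $Y$ is a $\sigma$-unit of $\K$,
then $x\ot Y$ has a simple summand in $C_\X(\K)$.
\item[(iv)] A slightly degenerate pseudounitary category has exactly two
$\sigma$-units, $y$ and $f\ot y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every character of the Grothendieck ring equals $\varphi_Y$ for a unique
simple $Y$. Apply this to $X\mapsto\sigma(d_X)$. Since
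$\varphi_{Y^*}(X)=\varphi_Y(X^*)=\varphi_Y(X)$, the object $Y$ is self-dual. The
orthogonality relation $\sum_X\varphi_Y(X)\varphi_Y(X^*)=\dim(\X)/d_Y^2$ gives
$d_Y^2=\dim(\X)/\sigma(\dim(\X))$. This is an algebraic integer of norm $1$.

(ii) For $Z=x$ the sum \eqref{orth} equals $d_x\dim(\K)\neq0$.

(iii) Let $N_Z$ be the multiplicity of $Z$ in $x\ot Y$. Then
\[
0\neq d_xd_Y\,\sigma(\dim(\K))=\sum_{X\in\Irr(\K)}s_{X,x}\,s_{X,Y}
=\sum_{Z}N_Z\sum_{X\in\Irr(\K)}d_X\,s_{X,Z},
\]
and we conclude by \eqref{orth}.

(iv) Call the category $\D$. By (ii), the $\sigma$-unit $y$ of a minimal
extension of $\D$ centralizes $f$, so it lies in $\D$. The object $f\ot y$ is
also a $\sigma$-unit of $\D$, and its twist is opposite to that of $y$. There
are no others, by (iii) with $\K=\X=\D$.
\end{proof}

\subsection{Group actions and equivariantization}\label{actions}
An action $g\mapsto T_g$ of a finite group $G$ on a braided fusion category $\D$
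gives a braided fusion category $\D^G$ of equivariant objects and a braided
tensor functor $\Forg:\D^G\to\D$. For simple $X$ the object $\Forg(X)$ is a
multiple of the sum of a $G$-orbit in $\Irr(\D)$, and every orbit occurs. Any
braided fusion category $\B$ can be written as
\begin{equation}\label{canonical}
\B=\D^G,
\end{equation}
where $\Rep(G)$ is the maximal Tannakian subcategory of $\B'$. Here $\D$ is
non-degenerate if $\B'$ is Tannakian and slightly degenerate otherwise. See
\cite[Section 4]{DGNO}.

We will also let infinite groups act. The group $\pi_0$ of classes of braided
autoequivalences of $\D$ is finite \cite[Theorem 2.31]{ENO1}, and so is the
abelian group $\pi_1=\Aut_\ot(\id_\D)$. A homomorphism $\rho:\Pi\to\pi_0$ lifts
to an action of $\Pi$ if and only if an obstruction in $H^3(\Pi,\pi_1)$
vanishes. The isomorphism classes of lifts then form a torsor over
$H^2(\Pi,\pi_1)$. All this is compatible with pullback \cite{Ga}. In particular,
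actions of a free group are determined by $\rho$, and $\rho$ is arbitrary.

\begin{lemma}\label{finite}
Let $\Pi$ be a finitely generated free group or the fundamental group of a
closed orientable surface of positive genus.
\begin{enumerate}
\item[(i)] Every action of $\Pi$ on $\D$ is isomorphic to the pullback of an
action of a finite quotient of $\Pi$.
\item[(ii)] If two actions of a finite quotient $H$ become isomorphic on $\Pi$,
then they become isomorphic on a larger finite quotient.
\item[(iii)] If $\Pi$ is free and $n\geq2$, then every class in
$H^n(H,\CC^\times)$ vanishes on a larger finite quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
These groups are good in the sense of Serre \cite[I.2.6]{Se}, \cite{GJZ}. That
is, for every finite $\Pi$-module $U$ the map
$\varinjlim_H H^n(H,U)\to H^n(\Pi,U)$ is bijective, where $H$ runs over the
finite quotients through which $\Pi$ acts on $U$.

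In (i), the homomorphism $\rho$ factors through a finite quotient. Its
obstruction vanishes on $\Pi$, hence on a larger finite quotient $H$. Choose an
action of $H$ lifting $\rho$. Its pullback differs from the given action by a
class in $H^2(\Pi,\pi_1)$. After enlarging $H$, this class comes from $H$, and we
correct the action by it.

In (ii), the two actions differ by a class in $H^2(H,\pi_1)$ that vanishes on
$\Pi$. In (iii), the class comes from cohomology with coefficients in a finite
group of roots of unity, and $\Pi$ has cohomological dimension at most $1$.
\end{proof}

\subsection{Pointed categories and Ising categories}\label{ising}
A quadratic form $Q$ on a finite $\FF_2$-vector space $A$ determines a pointed
braided category $\C(A,Q)$. Its simple objects are the elements $p\in A$. The
self-braiding of $p$ is $(-1)^{Q(p)}$, and the double braiding is
$(-1)^{\langle p,p'\rangle}$, where $\langle\,,\rangle$ is the polar form of $Q$.
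For any pointed braided category, the classes of braided autoequivalences
correspond bijectively to the isometries of the group of invertible objects
\cite{JS}.

An \emph{Ising category} is a Tambara--Yamagami category \cite{TY} for the group
$\ZZ/2\ZZ$. It has simple objects $\be,\psi,m$, with
\[
\psi\ot\psi=\be,\qquad \psi\ot m=m=m\ot\psi,\qquad m\ot m=\be\oplus\psi .
\]
In the skeletal model of \cite{TY} the associativity constraint satisfies
\begin{equation}\label{sign}
\alpha_{\psi,m,\psi}=-\id_m .
\end{equation}
Every tensor autoequivalence of an Ising category is isomorphic to the identity
\cite{T}. Ising categories admit braidings. Each braiding is non-degenerate,
$\psi$ is a fermion, and the double braiding of $\psi$ with $m$ is $-1$
\cite[Appendix B]{DGNO}. We fix one braided Ising category $\I$.

\section{Non-degenerate extensions of equivariantizations}\label{sect criterion}

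In this Section $\B=\D^G$ is written as in \eqref{canonical}.

\subsection{Extensions with weakly integral centralizer}
The following lemma is a form of the uniqueness theorem for minimal extensions
of T.~Lan, L.~Kong, and X.-G.~Wen \cite{LKW}. We include the argument because we
do not assume unitarity.

\begin{lemma}\label{lift}
Let $\M$ be a minimal non-degenerate extension of a slightly degenerate category
$\D$. Then every braided autoequivalence $T$ of $\D$ extends to $\M$.
\end{lemma}

\begin{proof}
The double braiding with $f$ defines a grading $\M=\M_0\oplus\M_1$ with
$\M_0=\D$. Consider the connected \'etale algebra
$R_T=\bigoplus_{X\in\Irr(\D)}X^*\bt T(X)$ in $\M\bt\M^{\rev}$, see
\cite[Section 3]{DNO}. Its local modules form a Witt trivial non-degenerate
category of Frobenius--Perron dimension $4$. This category has a Lagrangian
algebra $\be\oplus e$, where $e$ is a boson \cite[Proposition 5.8]{DMNO}. Thus
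$R_T$ is contained in a Lagrangian algebra $L=R_T\oplus e$ of $\M\bt\M^{\rev}$.

The free $R_T$-modules on $f\bt\be$ and $\be\bt f$ are local and are fermions. The
centralizer of $e$ is generated by $e$, so neither of them centralizes $e$. Hence
$e$ lies in $\M_1\bt\M_1$, and $L$ meets each of the two factors in $\be$ only.

By \cite[Theorem 3.6 and Proposition 3.7]{DNO}, the free module functors from the
two factors to the category of $L$-modules are equivalences, and comparing them
gives a braided autoequivalence of $\M$. The tensor functors
$X\mapsto R_T\ot(X\bt\be)$ and $X\mapsto R_T\ot(\be\bt T(X))$ on $\D$ are
isomorphic. So this autoequivalence restricts to $T$.
\end{proof}

In the next proof we remove cohomological obstructions by enlarging the group.
This is a familiar device, cf.\ \cite{WWW}.

\begin{proposition}\label{existence}
Every braided fusion category $\B$ has a non-degenerate extension $\N$ such that
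all simple objects of $C_\N(\B)$ have Frobenius--Perron dimensions in
$\ZZ\cup\sqrt2\,\ZZ$. If $\B'$ is Tannakian, one can make $C_\N(\B)$ integral.
\end{proposition}

\begin{proof}
Let $\M$ be a minimal non-degenerate extension of $\D$; thus $\M=\D$ in the
Tannakian case. Choose a surjection onto $G$ from a finitely generated free group
$\Phi$. By Lemma~\ref{lift}, the action of $\Phi$ on $\D$ extends to $\M$. By
Lemma~\ref{finite}(i),(ii), there are a finite group $H$ surjecting onto $G$ and
an action of $H$ on $\M$ whose restriction to $\D$ is the pullback of the action
of $G$.

The obstruction to extending $\M$, with this action, to a faithfully graded
braided $H$-crossed category $\M^\times$ lies in $H^4(H,\CC^\times)$
\cite[Sections 7 and 8]{ENO2}. By Lemma~\ref{finite}(iii) we may assume that it
vanishes. The category $\N=(\M^\times)^H$ is non-degenerate
\cite[Proposition 4.56]{DGNO}, and
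\[
\B=\D^G\subseteq\D^H\subseteq\M^H\subseteq\N .
\]

Let $W\in C_\N(\B)$ be simple, and let $Z$ be a simple summand of its underlying
object in $\M^\times$. Let $U\in\M^H$ be the part of $W\ot W^*$ of trivial degree.
It centralizes $\B$. Every simple object of $\D$ is a summand of an object of
$\Forg(\B)$, so the underlying object of $U$ lies in $C_\M(\D)=\D'$. This object
contains $Z\ot Z^*$. Therefore $Z\ot Z^*$ is $\be$ or $\be\oplus f$, and the second
case does not occur if $\B'$ is Tannakian. Finally, $\FPdim(W)$ is an integer
multiple of $\FPdim(Z)$.
\end{proof}

\subsection{A criterion for the existence of a Galois-modular extension}
From now on $\sigma$ is any element of
$\operatorname{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$ with $\sigma(\sqrt2)=-\sqrt2$.

\begin{theorem}\label{criterion}
Let $\B=\D^G$ be pseudounitary. The following conditions are equivalent:
\begin{enumerate}
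\item[(i)] $\B$ has a Galois-modular extension;
\item[(ii)] $\B$ has a $\sigma$-unit;
\item[(iii)] some $\sigma$-unit of $\D$ has a $G$-equivariant structure for which it
is a self-dual object of $\B$.
\end{enumerate}
They always hold when $\B'$ is Tannakian.
\end{theorem}

\begin{proof}
The last assertion is contained in Proposition~\ref{existence}.

(i)$\Rightarrow$(ii). Let $\M$ be a Galois-modular extension. By
Lemma~\ref{units}(i),(ii), its $\sigma$-unit lies in $C_\M(C_\M(\B))=\B$.

(ii)$\Rightarrow$(iii). Let $Y$ be a $\sigma$-unit of $\B$ and let $y$ be a simple
summand of $\Forg(Y)$. Then $d_Y=nd_y$, where $n$ is the length of $\Forg(Y)$. Since
$d_Y$ is a unit, $n=1$. So $y=\Forg(Y)$ is self-dual and $G$-invariant. The functions
$\varphi_y(X)$ and $\sigma(d_X)$ are constant on $G$-orbits in $\Irr(\D)$, and they
agree on $\Forg(\B)$. Hence they agree on $\D$.

(iii)$\Rightarrow$(ii). The functor $\Forg$ preserves dimensions and double braidings.

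(ii)$\Rightarrow$(i). Take $\N$ as in Proposition~\ref{existence} and put
$\C=C_\N(\B)$. Then $\N$ is pseudounitary and $\B\cap\C=\B'$. Let $x$ be the
$\sigma$-unit of $\N$ and let $Y$ be a $\sigma$-unit of $\B$.

As above, $y=\Forg(Y)$ is simple. If $\D$ is slightly degenerate, then
$f\ot y\not\cong y$ because the twists differ. So in all cases the largest summand
of $y\ot y$ lying in $\D'$ is $\be$. Consequently,
\begin{equation}\label{free}
\text{the largest summand of $Y\ot Y$ lying in $\C$ is $\be$.}
\end{equation}

By Lemma~\ref{units}(iii) there is a simple $c\in\C$ such that $x$ is a summand of
$Y\ot c$. By \eqref{free}, the space
$\Hom(Y\ot c,Y\ot c)\cong\Hom(Y\ot Y,c\ot c^*)$ is one-dimensional, so
$x\cong Y\ot c$. Then $d_c=d_x/d_Y$ is a unit whose square is an integer. Hence $c$
is invertible. Since $x$ and $Y$ are self-dual, $Y\ot c\ot c\cong Y$, and
\eqref{free} gives $c\ot c\cong\be$.

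Let $W\in\C$ be simple. As $Y$ centralizes $W$, the double braiding of $c$ with $W$
is the scalar
\[
\varphi_x(W)/d_W=\sigma(d_W)/d_W .
\]
It equals $1$ if $d_W\in\ZZ$ and $-1$ if $d_W\in\sqrt2\,\ZZ$. If $c\cong\be$, then
$\C$ is integral and we are done. Otherwise, taking $W=c$ shows that $c$ is a boson
or a fermion. Put
\[
(\J,j)=(\I,\psi)\ \text{ if $c$ is a fermion},\qquad
(\J,j)=(\I\bt\I,\ \psi\bt\psi)\ \text{ if $c$ is a boson}.
\]
The double braiding of $j$ with a simple $U\in\J$ is again $\sigma(d_U)/d_U$. The
object $b=c\bt j$ is a boson in $\N\bt\J$. Let $\M=(\N\bt\J)/b$.

The subcategory $\B\bt\be$ centralizes $b$, and it embeds into $\M$ because
$j\not\cong\be$. The centralizer of $b$ in $\C\bt\J$ consists of the sums of those
$W\bt U$ for which $d_Wd_U$ is an integer. Therefore $(\C\bt\J)/b$ is an integral
subcategory of $\M$ centralizing $\B$. Its Frobenius--Perron dimension is
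\[
\FPdim(\C)\FPdim(\J)/4=\FPdim(\M)/\FPdim(\B),
\]
so it equals $C_\M(\B)$ by \eqref{dims}.
\end{proof}

\section{Construction of a category without Galois-modular extensions}
\label{sect construction}

\subsection{Seven reflections}
Let $W=\FF_2^3$, and consider the $7$-dimensional quadratic space
\[
A=W\oplus W^*\oplus\FF_2f,\qquad Q(w+\xi+zf)=\xi(w)+z .
\]
The radical of its polar form is $\{0,f\}$, and $Q(f)=1$. For non-zero $w\in W$ we
have $Q(w+f)=1$, so
\[
r_w(p)=p+\langle p,w\rangle(w+f),\qquad p\in A,
\]
is an isometry of order $2$. The seven maps $r_w$ commute and fix $W\oplus\FF_2f$
pointwise. Choose a basis $e_1,e_2,e_3$ of $W$ and put
\[
t=e_1+f,\qquad \Gamma=\{\gamma\in O(A,Q)\mid\gamma(t)=t\}.
\]
Thus $Q(t)=1$ and $r_{e_1}(p)=p+\langle p,t\rangle t$.

\begin{lemma}\label{fano}
The reflection $r_{e_1}$ is a product of three commutators in $\Gamma$.
\end{lemma}

\begin{proof}
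The product of all seven reflections sends $p$ to $p+\sum_{w\in S}(w+f)$, where
$S=\{w\in W\mid\langle p,w\rangle=1\}$. The set $S$ is either empty or an affine
plane with four points, so the sum is zero. Hence
\[
r_{e_1}=\prod_{w\in\{e_2,\,e_3,\,e_2+e_3\}}r_w\,r_{w+e_1}.
\]
The group $GL(W)$ acts on $A$ by isometries fixing $f$. For each of the three
vectors $w$ choose $g_w\in GL(W)$ with $g_w(e_1)=e_1$ and $g_w(w)=w+e_1$. Then
$r_w,g_w\in\Gamma$ and $r_wr_{w+e_1}=r_wg_wr_w^{-1}g_w^{-1}$.
\end{proof}

\subsection{A slightly degenerate category $\D$}
Let $\Pc=\C(A,Q)$. Both $t\in\Pc$ and $\psi\in\I$ are fermions, so $b=t\bt\psi$ is
a boson in $\Pc\bt\I$. Its centralizer $\X_0$ has simple objects $p\bt\be$ and
$p\bt\psi$ with $\langle p,t\rangle=0$, and $p\bt m$ with $\langle p,t\rangle=1$. Put
\[
R=\be\oplus b,\qquad \D=(\Pc\bt\I)/b,\qquad F:\X_0\to\D,\quad F(Y)=R\ot Y .
\]
Tensoring with $b$ fixes no simple object. So the simple objects of $\D$ are:
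\begin{itemize}
\item $64$ invertible objects $F(p\bt\be)$, where $\langle p,t\rangle=0$;
\item $32$ objects $F(p\bt m)\cong F((p+t)\bt m)$ of dimension $\sqrt2$, where
$\langle p,t\rangle=1$.
\end{itemize}
We write $f$ also for $F(f\bt\be)$, and we put
\[
h=F(\be\bt\psi)\cong F(t\bt\be).
\]
The double braiding of $h$ with a simple object $X$ is $1$ if $d_X=1$ and $-1$ if
$d_X=\sqrt2$. In other words, it is $\sigma(d_X)/d_X$. The radical of the polar form
on $t^\perp$ is spanned by $t$ and $f$. It follows that $\D'$ is generated by the
fermion $f$. By Lemma~\ref{units}(iv),
\begin{equation}\label{two units}
\text{the $\sigma$-units of $\D$ are $h$ and $f\ot h$.}
\end{equation}

\begin{lemma}\label{rigid}
A braided autoequivalence of $\D$ that fixes the class of every simple object is
isomorphic to the identity as a tensor functor.
\end{lemma}

\begin{proof}
Let $X=F(p\bt m)$. Then $X\ot X\cong\be\oplus h$, so $X$ generates an Ising
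subcategory $\I_1$. It is non-degenerate, and therefore the tensor product is an
equivalence $\I_1\bt C_\D(\I_1)\to\D$ \cite[Theorem 3.13]{DGNO}. The second factor
centralizes $h$, so it is pointed. The autoequivalence preserves both factors and
is isomorphic to the product of its restrictions. Both restrictions are trivial by
Section~\ref{ising}.
\end{proof}

\subsection{An action on $\D$ without equivariant $\sigma$-units}
Let $\Phi$ be the free group on $a_1,b_1,a_2,b_2,a_3,b_3$, and let
\[
\omega=[a_1,b_1][a_2,b_2][a_3,b_3].
\]
By Lemma~\ref{fano} there is a homomorphism $\Phi\to\Gamma$ sending $\omega$ to
$r_{e_1}$. Lift it to an action $g\mapsto S_g$ of $\Phi$ on $\Pc$, normalized so that
$S_g(\be)=\be$. Let $\Phi$ act trivially on $\I$.

For each generator $g$ of $\Phi$ choose an isomorphism $S_g(t)\to t$. After
rescaling, it is compatible with a fixed isomorphism $t\ot t\to\be$. These choices
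make $R$ a $\Phi$-equivariant algebra. We obtain an action $g\mapsto T_g$ of $\Phi$
on $\D$ for which $F$ is an equivariant tensor functor:
\begin{equation}\label{intertwine}
T_g\circ F\cong F\circ(S_g\bt\id).
\end{equation}

The functor $S_\omega$ fixes $p$ if $\langle p,t\rangle=0$ and sends it to $p+t$
otherwise. Hence $T_\omega$ fixes the class of every simple object of $\D$. By
Lemma~\ref{rigid} there is an isomorphism of tensor functors
\[
\eta:T_\omega\to\id_\D .
\]

Let $z$ be a $\Phi$-invariant invertible object of $\D$. Choose isomorphisms
$u_g:T_g(z)\to z$ for the six generators. They determine a $\Phi$-equivariant
structure on $z$, and in particular an isomorphism $u_\omega:T_\omega(z)\to z$. The
$u_g$ are unique up to scalars, and these scalars cancel in a commutator. So
$u_\omega$ is independent of the choices. Define $o(z)\in\CC^\times$ by
\[
\eta_z=o(z)\,u_\omega .
\]
Since $\eta$ is monoidal, $o(z\ot z')=o(z)o(z')$.

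\begin{lemma}\label{minus}
For every choice of $\eta$ we have $o(h)=-1$.
\end{lemma}

\begin{proof}
By \eqref{intertwine} we may regard $\eta$ as an isomorphism of tensor functors
$F\circ(S_\omega\bt\id)\to F$. Compute $u_\omega$ using the equivariant structure on
$h$ that comes from the trivial one on $\be\bt\psi$. Then
$\eta_{\be\bt\psi}=o(h)\id_h$.

Fix $p$ with $\langle p,t\rangle=1$, and put $X=p\bt m$ and
$\widetilde X=S_\omega(p)\bt m$. The isomorphism of $R$-modules
$\eta_X:R\ot\widetilde X\to R\ot X$ is determined by its restriction
\[
\widetilde X\longrightarrow R\ot X=(p\bt m)\oplus\big((t\ot p)\bt(\psi\ot m)\big).
\]
Since $S_\omega(p)\cong p+t$ is not isomorphic to $p$, this restriction has the form
$\kappa\bt\nu$ for some isomorphisms $\kappa:S_\omega(p)\to t\ot p$ and
$\nu:m\to\psi\ot m$.

Choose an isomorphism $\mu:m\ot\psi\to m$. For a left $R$-module $M$, identify
$M\ot_R h$ with $M\ot(\be\bt\psi)$; this identification is natural in $M$. The
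transformation $\eta$ is monoidal, and it is natural with respect to
$\id_p\bt\mu:X\ot(\be\bt\psi)\to X$. This gives
\[
\eta_X\circ F(\id\bt\mu)=o(h)\,F(\id\bt\mu)\circ(\eta_X\ot\id_{\be\bt\psi}).
\]
Restrict both sides to $\widetilde X\ot(\be\bt\psi)$ and cancel $\kappa$. The
associativity constraint of $\Pc$ does not contribute, because its last argument is
$\be$. What remains is an identity in $\I$:
\[
\nu\circ\mu=o(h)\,(\id_\psi\ot\mu)\circ\alpha_{\psi,m,\psi}\circ(\nu\ot\id_\psi).
\]
In the skeletal model $\mu$ and $\nu$ are non-zero scalars, and \eqref{sign} gives
$1=-o(h)$.
\end{proof}

\begin{proposition}\label{action}
There is an action of a finite group $G$ on $\D$ for which neither $h$ nor $f\ot h$
has a $G$-equivariant structure.
\end{proposition}

\begin{proof}
Since $f\ot f\cong\be$, we have $o(f)=\pm1$. Choose a linear form $\ell:A\to\FF_2$
with $\ell(f)=1$ and $\ell(t)=0$. Multiplication by $(-1)^{\ell(p)}$ on $p\bt Y$ is a
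tensor automorphism of the identity functor of $\X_0$. It is trivial on $R$, so it
descends to $\D$, where it acts on $f$ by $-1$. Composing $\eta$ with it if
necessary, we may assume that $o(f)=1$. By Lemma~\ref{minus},
\[
o(h)=o(f\ot h)=-1 .
\]

Let $\Pi$ be the quotient of $\Phi$ by the relation $\omega=1$. It is the fundamental
group of a closed surface of genus $3$. This surface is the presentation complex of
$\Pi$, and it is aspherical. An action of $\Pi$ on $\D$ is a map from the surface to
the classifying space of the categorical group of braided autoequivalences of $\D$.
So it is specified by an action of $\Phi$ together with a tensor isomorphism
$T_\omega\to\id$. Our data therefore define an action of $\Pi$.

A $\Pi$-equivariant structure on an invertible object $z$ restricts to a
$\Phi$-equivariant structure with $u_\omega=\eta_z$, which forces $o(z)=1$. Thus
neither $h$ nor $f\ot h$ is $\Pi$-equivariant. By Lemma~\ref{finite}(i) the action of
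$\Pi$ is pulled back from a finite quotient $G$. A $G$-equivariant structure would
pull back to a $\Pi$-equivariant one, and the statement follows.
\end{proof}

\begin{theorem}\label{main}
Let $G$ act on $\D$ as in Proposition~\ref{action}. The category $\B=\D^G$ is a
weakly integral unitary premodular category that has no non-degenerate extension
with integral centralizer. In particular, Schopieray's conjecture is false.
\end{theorem}

\begin{proof}
We have $\FPdim(\B)=128|G|$, so $\B$ is weakly integral and pseudounitary. It is an
equivariantization of a nilpotent category. Hence it is weakly group-theoretical,
and so it is unitary by \cite{GHR}. Since $\D$ is slightly degenerate, $\B=\D^G$ is
the presentation \eqref{canonical}. By \eqref{two units} and
Proposition~\ref{action}, condition (iii) of Theorem~\ref{criterion} fails. So
condition (i) fails as well.
\end{proof}

\section{The counterexample and the Galois action}\label{sect consequences}

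In this Section $\B$ is the category of Theorem~\ref{main}. It shows that the factor
$\sqrt2$ cannot be removed from Proposition~\ref{existence}. It also shows that the
Galois action can fail to preserve a subcategory already at the unit object.

\begin{corollary}
Let $\M$ be any modular category containing $\B$ as a ribbon subcategory. If
$\sigma(\sqrt2)=-\sqrt2$, then the image of $\be$ under the permutation of $\Irr(\M)$
induced by $\sigma$ does not belong to $\B$.
\end{corollary}

\begin{proof}
This image is the $\sigma$-unit of $\M$. By Theorems~\ref{criterion} and \ref{main},
$\B$ has no $\sigma$-unit.
\end{proof}

\begin{remark}
Here is a derivation of the non-existence statement in Theorem~\ref{main} from
Proposition~\ref{action} that does not use Section~\ref{sect criterion}.

Suppose that $\M\supseteq\B$ is non-degenerate and $C_\M(\B)$ is integral. Then $\M$ is
weakly integral by \eqref{dims}. The parity of the exponent of $2$ in the integer
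$\FPdim(X)^2$ defines a $\ZZ/2\ZZ$-grading of $\M$ \cite[Theorem 3.10]{GN}. Since $\M$
is non-degenerate, this grading is given by the double braiding with an invertible
object $z\in\M$ \cite[Theorem 6.3]{GN}. The object $z$ centralizes the integral
category $C_\M(\B)$, so $z\in\B$.

Now $\Forg(z)$ is a $G$-equivariant invertible object of $\D$ with the same double
braiding as $h$. Hence it is $h$ or $f\ot h$, contrary to Proposition~\ref{action}.
\end{remark}

\begin{remark}
The transparent fermion is essential in Lemma~\ref{fano}. If the polar form of a
quadratic form over $\FF_2$ is non-degenerate, then the Dickson invariant is a
homomorphism from the orthogonal group to $\ZZ/2\ZZ$ that is non-trivial on every
reflection. In that case no reflection is a product of commutators. This agrees with
the last assertion of Theorem~\ref{criterion}.

A degree two obstruction to lifting a group action from a slightly degenerate
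category to its minimal extension was studied in the physics literature on fermionic
anomalies \cite{ABK, BB}. That obstruction motivated our construction, but the proofs
above do not rely on it.
\end{remark}

\end{document}
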